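# A short proof that there are highly connected non-monoid graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knauer and Puig i Surroca proved, using Ramanujan graphs, that for every $k$ some $k$-connected graph is not the underlying graph of a Cayley graph of a monoid. We prove this by two edge counts. Our example is a complete graph and a complete bipartite graph joined by a matching. By a separate short argument we show that almost all graphs are not even semigroup graphs, which answers a question of the same authors.

## 1. Introduction

All graphs are finite and simple. For a semigroup $S$ and any subset $C\subseteq S$, let $\Gamma(S,C)$ be the graph on $S$ in which distinct vertices $x,y$ are adjacent when $y\in xC$ or $x\in yC$. A graph isomorphic to some $\Gamma(S,C)$ is a *semigroup graph*. It is a *monoid graph* if $S$ can be chosen to be a monoid. A graph is *$k$-connected* if it has more than $k$ vertices and remains connected whenever fewer than $k$ vertices are deleted.

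The main result of Knauer and Puig i Surroca on monoid graphs is the following.

**Theorem A** ([4, Theorem 4.12]). *For every integer $k\ge 0$ there is a $k$-connected graph that is not a monoid graph.*

### Previous work

The proof in [4] is the only earlier proof of Theorem A that I know. It joins a large complete graph by a matching to a triangle-free, non-bipartite Ramanujan graph of Lubotzky, Phillips and Sarnak [5]. It then introduces a robust version of the independence number. A monoid structure bounds this parameter from below [4, Lemma 4.9], and the expander mixing lemma bounds it from above [4, Lemma 4.10]. Connectivity comes from further applications of the mixing lemma [4, Lemma 4.11]. The same paper gives elementary non-monoid graphs, such as $K_4\cup C_5$, but these are disconnected [4, Proposition 4.7].

Knauer and Puig i Surroca also ask whether every graph is a semigroup graph [4, Question 6.3]. García-Marco and Knauer [3] found infinitely many generalized Petersen graphs that do not underlie any *loopless* Cayley digraph of a semigroup. Special families of graphs are studied further in [7]. I know of no earlier answer to the unrestricted question.

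### What is new

Let $G_m$ be obtained from a complete graph $K=K_{2m+4}$ and a disjoint complete bipartite graph $B=K_{m,m}$ by joining each vertex $b\in B$ to one vertex $b'\in K$, where the vertices $b'$ are all distinct.

**Theorem 1.** *For every $m\ge5$, the graph $G_m$ is $(m+1)$-connected and is not a monoid graph.*

Taking any $m\ge\max(5,k-1)$ gives Theorem A. For $k\ge6$ we obtain an example with only $4k$ vertices. The whole proof is in Section 2 and uses no external result.

Section 3 is independent of Theorem 1 and is not needed for Theorem A. It answers [4, Question 6.3] in the negative.

**Theorem 2.** *For every fixed $k$, the proportion of graphs on $\{1,\dots,n\}$ that are $k$-connected and are not semigroup graphs tends to $1$ as $n\to\infty$.*

## 2. Proof of Theorem 1

We use one standard observation. In any graph $\Gamma(S,C)$, and for any $x\in S$,

$$\text{if $u$ and $v$ are adjacent, then $xu$ and $xv$ are equal or adjacent.}\tag{$*$}$$

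Indeed, $v=uc$ implies $xv=(xu)c$.

**Connectivity.** Delete at most $m$ vertices. What remains of $K$ is a non-empty clique. Each surviving vertex $b\in B$ had $m+1$ paths to $K$ that pairwise share only $b$: the edge $b,b'$ and the paths $b,a,a'$, one for each neighbour $a$ of $b$ in $B$. One of these paths survives, so the remaining graph is connected.

**No monoid structure.** Suppose that $G_m=\Gamma(M,C)$ for a monoid $M$ with identity $e$. Removing $e$ from $C$ does not change the graph, so assume $e\notin C$. Then every $c=ec\in C$ is a neighbour of $e$. Say that $x$ *owns* the edge $\{x,y\}$ if $y\in xC$. Every edge is owned by at least one of its ends.

*Case 1: $e\in B$.* Then $|C|\le\deg e=m+1$, so each vertex owns at most $m+1$ edges. Hence $K$ has at most $(m+1)(2m+4)$ edges. But it has $(m+\tfrac32)(2m+4)$ edges, a contradiction.

*Case 2: $e\in K$.* Then $e$ has at most one neighbour in $B$, so $|C\cap B|\le1$. Let $x\in B$. At most one neighbour of $x$ in $B$ has the form $xc$ with $c\in K$, because two such neighbours would be adjacent by $(*)$, and $B$ has no triangle. Therefore $x$ owns at most two edges of $B$, one through $C\cap K$ and one through $C\cap B$. Hence $B$ has at most $2\cdot 2m$ edges. But it has $m^2>4m$ edges, a contradiction. ∎

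### Comparison with the original proof

Two ideas above come from [4]: attaching a large clique to a triangle-free graph, and forcing the identity into the clique by counting edges. The difference lies in Case 2.

The argument in [4] finds triangles from two *consecutive* arcs, $x\to xc\to xcd$. A bipartite graph can be oriented without consecutive arcs, so that argument needs a triangle-free graph that is far from bipartite. We use two arcs *with the same tail*, $x\to xc$ and $x\to xd$. These cannot be avoided in any graph with many edges, so $K_{m,m}$ suffices.

The two counts apply unchanged whenever:

- $B$ is triangle-free and has more than $2|V(B)|$ edges;
- the edges between $B$ and $K=K_\ell$ form a matching, possibly empty;
- $\ell\ge2D+2$, where $D$ is the largest degree in the whole graph of a vertex of $B$.

In the graphs of [4, Theorem 4.12], $B$ is triangle-free and $d$-regular with $d\ge5$, the matching has $k$ edges, and $\ell\ge 2(d+k)+2$. So our argument also shows that the original examples are not monoid graphs, without using their eigenvalues.

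## 3. Almost all graphs are not semigroup graphs

An *$s$-repeat* in a graph is a sequence of $2s$ distinct vertices $u_1,\dots,u_s,v_1,\dots,v_s$ such that $v_i,v_j$ are adjacent whenever $u_i,u_j$ are adjacent.

**Lemma 3.** *Let $s\ge2$. Every semigroup graph with at least $6s^3$ vertices contains an $s$-repeat.*

*Proof.* Suppose that $G=\Gamma(S,C)$ has $n\ge6s^3$ vertices and no $s$-repeat.

*Step 1: left multiplications produce few new values.* For $x\in S$ put
$$D_x=\{xu : u\in S,\ xu\ne u\}.$$
Choose a maximal family of pairwise disjoint two-element sets $\{u_i,xu_i\}$, $1\le i\le r$, and let $W$ be their union. By $(*)$, the vertices $u_i$ and $v_i=xu_i$ form an $r$-repeat, so $r<s$. If $xu\ne u$, then maximality gives $u\in W$ or $xu\in W$. Hence
$$D_x\subseteq W\cup xW=\{u_i,\ xu_i,\ x^2u_i : 1\le i\le r\},$$
and so $|D_x|<3s$.

*Step 2: a large set avoids these values.* Call an edge $\{x,y\}$ *red* if $y\in D_x$ or $x\in D_y$. Any $t\ge1$ vertices span fewer than $3st$ red edges, so one of them has fewer than $6s$ red neighbours among the others. By induction on the number of vertices, the red graph has a proper colouring with $6s$ colours. A largest colour class $U$ spans no red edge and has size at least $n/(6s)\ge s^2$.

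*Step 3: on $U$, adjacency is comparability.* Write $x\preceq y$ if $x=y$, or if $y\in C$ and $xy=y$. This relation is transitive, since $xy=y$ and $yz=z$ give
$$xz=x(yz)=(xy)z=yz=z.$$
If $x\preceq y$ and $x\ne y$, then $y=xy\in xC$, so $x$ and $y$ are adjacent. Conversely, let $x,y\in U$ be adjacent, say $y=xc$ with $c\in C$. The edge is not red, so $xc\notin D_x$, and therefore $xc=c$. Thus $y=c$ and $x\preceq y$.

Order each class of the equivalence relation "$x\preceq y$ and $y\preceq x$" linearly, and keep the relation $\preceq$ between different classes. This gives a partial order on $U$ in which distinct elements are comparable exactly when they are adjacent in $G$.

A partial order with at least $s^2$ elements has a chain or an antichain of size $s$. To see this, group the elements by the size of the longest chain ending at them, as in [6]. Each group is an antichain, and if there is no chain of size $s$ then there are fewer than $s$ groups.

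So $G$ has a clique or an independent set of size $s$. A clique can serve as $v_1,\dots,v_s$, and an independent set can serve as $u_1,\dots,u_s$. In either case any $s$ other vertices complete an $s$-repeat, a contradiction. ∎

The rest is a union bound, in the spirit of the classical proof that almost all graphs are asymmetric [2].

*Proof of Theorem 2.* Choose a graph on $\{1,\dots,n\}$ by including each edge independently with probability $1/2$. Let $n$ be large and put $s=\lfloor(n/6)^{1/3}\rfloor$.

A fixed sequence of $2s$ distinct vertices is an $s$-repeat with probability $(3/4)^{s(s-1)/2}$. This is because each pair $i<j$ imposes a condition of probability $3/4$, and different conditions involve disjoint sets of potential edges. By Lemma 3, the probability of obtaining a semigroup graph is at most
$$n^{2s}(3/4)^{s(s-1)/2}=\exp\bigl(-\Omega(n^{2/3})\bigr).$$

It is well known that almost all graphs are $k$-connected (see [1]), and we include the argument. We may assume $n>k\ge1$. If the graph is not $k$-connected, there are a set $X$ of fewer than $k$ vertices and two vertices outside $X$ with no common neighbour outside $X$. There are at most $kn^{k+1}$ such choices. The probability of this event is therefore at most $kn^{k+1}(3/4)^{n-k-1}$, which also tends to $0$. ∎
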